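\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\conc}{{{}^\smallfrown}}
\newcommand{\erp}{(\aleph_0,\eta)^2}
\newcommand{\ers}{(\eta)^1_{<\infty}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\bs}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\is}[1]{\mathsf{I}\Sigma^0_{#1}}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The first-order part of the Erd\H{o}s-Rado theorem for the rationals}
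\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Rado proved that every red-blue coloring of the pairs of rationals has an infinite red set or a blue set of order type $\eta$. In reverse mathematics, this statement lies strictly between Ramsey's theorem for pairs and arithmetic comprehension. We determine its first-order part: even together with weak K\"onig's lemma, it is $\Pi^1_1$-conservative over $\rca+\bs2$, and over every higher level of the induction and bounding hierarchies. In particular, it is finitistically reducible. We also show that the degrees computing the jump of a solution to each computable instance are exactly the PA degrees over $\emptyset'$. By contrast, the topological statement established by the classical proof is equivalent to arithmetic comprehension.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out which facts about the integers follow from a classical partition theorem for the rationals. Let $\eta$ be the order type of $\Qb$. Given a coloring of pairs with the colors red and blue, call a set \emph{red} (\emph{blue}) if all its pairs are red (blue). One cannot always find a red or blue copy of $\Qb$ inside $\Qb$, but the following unbalanced statement is true~\cite{ER}.

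\begin{theorem}[Erd\H{o}s-Rado theorem]
Every red-blue coloring of $[\Qb]^2$ has an infinite red set or a blue set of order type $\eta$.
\end{theorem}

Frittaion and Patey~\cite{FP} introduced this theorem to reverse mathematics under the name $\erp$. We refer to Simpson~\cite{Sim} for the systems $\rca$, $\wkl$ and $\aca$. They proved that $\erp$ follows from $\aca$ and implies Ramsey's theorem for pairs and two colors ($\rt^2_2$), and they asked whether either implication reverses. Neither does. Dzhafarov and Patey~\cite{DP} separated $\erp$ from $\rt^2_2$. The separation from $\aca$, by cone avoidance, is in Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey~\cite[Section 5.5]{ACDMP}, who also credit Chong, Li, Liu and Yang.

These separations use $\omega$-models, so they give no information on the arithmetic consequences of $\erp$. For $\rt^2_2$, the description of these consequences was a central problem of the field from the work of Cholak, Jockusch and Slaman~\cite{CJS} onwards. Hirst~\cite{Hir} had shown that $\rt^2_2$ implies the bounding scheme $\bs2$. Chong, Slaman and Yang~\cite{CSY} proved that it does not imply the induction scheme $\is2$. Patey and Yokoyama~\cite{PY} proved that it is finitistically reducible, and Le Hou\'erou, Patey and Yokoyama~\cite{LPY} that it is $\forall\Pi^0_4$-conservative over $\rca+\bs2$. Very recently, Hwang~\cite{Hwa} obtained full $\Pi^1_1$-conservation.

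For the rationals, Frittaion and Patey showed that $\erp$ implies the pigeonhole principle $\ers$, which says that every finite coloring of $\Qb$ is constant on a set of type $\eta$. They proved that any extension of $\rca$ by a $\Pi^1_1$ sentence which proves $\ers$ also proves $\is2$, and asked whether $\ers$ implies $\is2$. A negative answer follows from the conservation theorems for the Ordered Variable Word theorem, due to Le Hou\'erou and Patey~\cite{LP1} for $\forall\Pi^0_4$ sentences and to Patey~\cite{Pat} for $\Pi^1_1$ sentences. The tree theorem for pairs is also $\forall\Pi^0_4$-conservative over $\rca+\bs2$~\cite{LP3}. For $\erp$ itself, we know of no earlier upper bound on the first-order part other than Peano arithmetic. We prove the optimal one.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be $\bs{n}$ or $\is{n}$, where $n\geq2$. Then $\wkl+\erp+\Gamma$ is $\Pi^1_1$-conservative over $\rca+\Gamma$. In particular, $\wkl+\erp$ and $\rca+\bs2$ have the same $\Pi^1_1$ consequences.
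\end{theorem}

By the theorems of Paris, Friedman and Parsons (see~\cite{HP}), it follows that $\wkl+\erp$ is $\Pi^0_2$-conservative over primitive recursive arithmetic. It proves neither $\is2$ nor the totality of the Ackermann function. Since $\erp$ is strictly stronger than $\rt^2_2$, Theorem~\ref{thm:main} strengthens both Hwang's theorem and the conservation of $\rt^2_2$ over $\is2$ from~\cite{CJS}. Neither result is used in the proof. In the standard model, the same argument gives the exact complexity of the jumps of solutions.

\begin{theorem}\label{thm:degrees}
A set $P$ has PA degree over $\emptyset'$ if and only if every computable instance of $\erp$ has a solution $H$ with $H'\leq_T P$. In particular, every computable instance has a low$_2$ solution.
\end{theorem}

The classical proof of $\erp$ cannot give these results. In section~\ref{sect:top} we show that its actual conclusion, a blue set which is dense in an interval, is equivalent to $\aca$. We replace that proof by the finite combinatorics of section~\ref{sect:finite}. In section~\ref{sect:cons}, we use them to build finite approximations to a solution together with its jump, and we finish by compactness.

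Several ingredients have earlier sources. Our frames are a tree-shaped variant of the large sets of Ketonen and Solovay~\cite{KS}. Choosing an interval in which no new computation halts is familiar from indicator arguments~\cite{PY}, and treating many computations at once is Shore blocking. Bushy trees were applied to partition theorems in~\cite{DP}. Lemma~\ref{lem:clique} is a relative of Frittaion's bounded Ramsey theorem (see~\cite{LP2}). The use of weak K\"onig's lemma at the level of the jump to preserve $\bs2$ comes from Belanger~\cite{Bel} and from Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama~\cite{FKWY}. We know Hwang's theorem from the account in~\cite{Pat} and have not seen its proof. We therefore claim no priority for the parts of our argument that are not specific to the rationals, notably Lemma~\ref{lem:reflection}.

\subsection{Definitions and notation}

\emph{Sequences}. The length of a finite sequence $\sigma$ is $|\sigma|$, and $\sigma\uh n$ is its initial segment of length $n$. For a set $S$ of sequences, $S\uh n=\{\sigma\uh n:\sigma\in S\}$. Two sequences are \emph{incomparable} if neither extends the other. A finite set of numbers is identified with its increasing enumeration.

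\emph{Models}. Inside a model, ``finite'' means coded and ``infinite'' means unbounded. Given a first-order model $M$ and $Z\subseteq M$, we write $M[Z]$ for $M$ equipped with its $\Delta^0_1(Z)$-definable sets. The theory $\rca^*$ is obtained from $\rca$ by weakening $\is1$ to bounded induction and the totality of exponentiation. It proves $\bs1$. Adding weak K\"onig's lemma to it gives $\wkl^*$. We use three known facts.
\begin{enumerate}[(F1)]
\item If $M[Z]\models\rca+\bs2$, then $M[Z']\models\rca^*$. Conversely, if $Z$ and $Z'$ belong to a model of $\rca^*$ with first-order part $M$, then $M[Z]\models\rca+\bs2$. In this situation, the $\Sigma^0_{n+1}(Z)$ and the $\Sigma^0_n(Z')$ relations coincide for $n\geq1$. (See~\cite{Bel,FKWY,Pat}.)
\item Let $\Gamma$ be $\bs{n}$ or $\is{n}$, where $n\geq1$. Every countable model of $\rca^*+\Gamma$ extends to a model of $\wkl^*+\Gamma$ with the same first-order part. This is due to Simpson and Smith~\cite{SS} for $\bs1$, to Harrington (see~\cite{Sim}) for $\is1$, and to H\'ajek~\cite{Haj} for $n\geq2$.
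\item If $M[Z]\models\rca+\bs2$ is countable, then every infinite binary tree in $M[Z]$ has a path $G$ with $(G\oplus Z)'\in M[Z']$ (H\'ajek~\cite{Haj}, in the form stated in~\cite{Pat}).
\end{enumerate}

\section{The topological Erd\H{o}s-Rado theorem in reverse mathematics}\label{sect:top}

We first show that Theorem~\ref{thm:main} fails as soon as the blue set is required to be large in a topological sense.

\begin{theorem}[$\rca$]\label{thm:top}
The following are equivalent.
\begin{enumerate}[\quad $(1)$]
\item $\aca$.
\item Every red-blue coloring of $[\Qb]^2$ has an infinite red set or a blue set which is dense in some interval.
\item Every red-blue coloring of $[\Qb]^2$ has an infinite red set or a blue set with a non-isolated point.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof of \cite[Theorem 2.4]{FP} establishes $(2)$ in $\aca$, and $(2)$ clearly implies $(3)$. Assume $(3)$ and let $h\colon\Nb\to\Nb$ be injective. We show that the range of $h$ exists. Put
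\[
\mu_s(n)=\max\big(\{0\}\cup\{t\leq s:h(t)\leq n\}\big).
\]
This is nondecreasing in $s$ and in $n$. By $\is1$, for each $n$ it reaches a final value $\mu(n)$. Write $\#x$ for the code of a rational $x$. For $\#x<\#y$, color $\{x,y\}$ red if and only if $|x-y|<2^{-\mu_{\#y}(\#x)}$.

If $x$ belongs to a blue set, then all members of that set with larger code are at distance at least $2^{-\mu(\#x)}$ from $x$, so $x$ is isolated. Hence there is an infinite red set $H$. Given $x,y\in H$ with $\#x<\#y$, take $z\in H$ with a sufficiently large code. Then
\[
|x-y|\leq|x-z|+|y-z|<2^{-\mu(\#x)}+2^{-\mu(\#y)}\leq2^{1-\mu(\#x)}.
\]
Given $n$, search for $x,y\in H$ and $t$ such that $n\leq\#x<\#y$ and $2^{1-t}\leq|x-y|$. Then $t>\mu(n)$, so $n$ is in the range of $h$ if and only if $n=h(t')$ for some $t'<t$.
\end{proof}

\section{Partition theorems for scaffolds}\label{sect:finite}

This section is about finite objects only, and is carried out in $\rca$. In the proofs of Lemmas~\ref{lem:end} and~\ref{lem:shape}, we select $g$ objects from a supply whose required size is bounded by a primitive recursive function of $g$ alone. Fix a primitive recursive function $N$ above these bounds, with $N(g)>g$.

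We define primitive recursive functions $a$, $w$ and $g_i$ by simultaneous recursion. A \emph{word} is a finite sequence $\sigma$ such that $\sigma(l)<a(l)$ for all $l<|\sigma|$. Let $w(n)$ be the number of words of length at most $n$. It depends only on $a(0),\dots,a(n-1)$. Put
\[
g_0(n)=2w(n)+2,\qquad g_{i+1}(n)=N(g_i(n)),\qquad a(n)=g_{2n+3}(n).
\]
Note that $w(n)>\sum_{v<n}a(v)\geq n$. Words will play the role of rationals.

\begin{definition}[Frame]
A \emph{frame} is a finite rooted tree $T$ whose nodes are numbers and which has the following properties, where $T_u$ denotes the subtree consisting of $u$ and its descendants.
\begin{enumerate}[\quad $(1)$]
\item Each node $v$ has at most $a(v)$ children, and they are greater than $v$.
\item If $u<u'$ are children of the same node, then $\max T_u<u'$.
\end{enumerate}
A node is a \emph{leaf} if it has no children, and is \emph{internal} otherwise. A \emph{branch} is the sequence of nodes from the root to a leaf. The \emph{height} is the largest depth of a node, the root having depth $0$. The frame is \emph{full} if each internal node $v$ has exactly $a(v)$ children, and \emph{short} if its height is at most its root.
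\end{definition}

Let $n\in T$. A node $z\geq n$ is \emph{open at $n$} if it is the root or its parent is smaller than $n$. There are at most $w(n)$ such nodes, $n$ is one of them, and their subtrees partition the set of nodes $\geq n$.

\begin{definition}[Scaffold]
A \emph{scaffold} is a pair $(T,S)$, where $T$ is a frame and $S$ is a nonempty set of words of one common length greater than $\max T$, such that the first position at which two members of $S$ differ is always an internal node of $T$. Its \emph{points} are the words $r\uh s$, where $r\in S$ and $s$ is a leaf of $T$.

The \emph{successors} of $\tau\in S\uh v$ are its extensions in $S\uh(v+1)$. The \emph{rank} of an internal node $v$ is the largest $i$ such that $v$ has at least $g_i(v)$ children and every $\tau\in S\uh v$ has at least $g_i(v)$ successors. The scaffold has \emph{rank at least $i$} if all its internal nodes do.
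\end{definition}

To \emph{prune $S$ at $v$} is to keep a nonempty set of successors of each $\tau\in S\uh v$ and to discard the members of $S$ which pass through the others. This changes neither $S\uh v$ nor the number of successors of a surviving word whose length is not $v$. Whenever an internal node is deleted from a frame or becomes a leaf, we tacitly prune at that position to a single successor, so that we still have a scaffold.

A \emph{subscaffold} is obtained by pruning and by deleting some, but not all, of the children of some nodes, along with their subtrees. Its branches and points are thus branches and points of the original scaffold. It is a \emph{thinning} if the rank of each surviving internal node drops by at most one.

Our two thinning lemmas are proved by a \emph{sweep}, in which we visit the nodes in decreasing order. At an internal node $n$ of rank $i+1$, we put $g=g_i(n)$, keep $g$ children, and prune at $n$ to $g$ successors. This does not affect the rank of any other surviving node, so the result is a thinning. Note that $n$, $|S\uh n|$ and the number of nodes open at $n$ are all smaller than $g$. If $n'$ is the least node greater than $n$ in the current frame, then:
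\begin{itemize}
\item for $r\in S$, the word $r\uh n'$ is determined by $r\uh(n+1)$, and by $r\uh n$ if $n$ is a leaf;
\item the nodes open at $n'$ are those open at $n$, with $n$ replaced by its children.
\end{itemize}

For a point $y$ of length at least $n$, let $o_n(y)$ be the node open at $n$ whose subtree contains the leaf $|y|$.

\begin{lemma}[$\rca$]\label{lem:end}
Let $(T,S)$ be a scaffold of rank at least $1$. For each $n\in T$, let $\psi_n$ color the points of length at least $n$ with at most $2^{w(n)^2}$ colors. Suppose that $\psi_{n'}(y)$ determines $\psi_n(y)$ whenever $n<n'\leq|y|$. Then there is a thinning in which, for every node $n$, the color $\psi_n(y)$ is determined by $y\uh n$ and $o_n(y)$.
\end{lemma}
\begin{proof}
We sweep, and secure the conclusion for $n$ when visiting $n$. It then persists in subscaffolds. If $|y|=n$, then $o_n(y)=n$ and $y=y\uh n$, so there is nothing to do for the largest node. For any other node $n$ and for $|y|>n$, the conclusion for $n'$ allows us to write
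\[
\psi_n(y)=\varphi\big(y\uh(n+1),o_{n'}(y)\big).
\]
If $n$ is a leaf, this already gives the conclusion for $n$.

Suppose that $n$ is internal, and put $q=2^{g^2}$ and $L=gq^g$. Prune at $n$ to $L$ successors, so that $|S\uh(n+1)|\leq gL$. Among any $gq^{gL}$ children $z$ of $n$, there are $g$ with the same function $\varphi(\cdot,z)$. Keep only these. Now $\psi_n(y)$ is determined by $y\uh(n+1)$ and $o_n(y)$. Thus each word of $S\uh(n+1)$ has a vector of colors indexed by the nodes open at $n$, and there are at most $q^g$ such vectors. For each $\tau\in S\uh n$, keep $g$ successors with the same vector.
\end{proof}

\begin{corollary}[$\rca$]\label{cor:pigeon}
If the points of a scaffold of rank at least $1$ with root $v$ are colored with at most $2^{w(v)^2}$ colors, then some thinning has all its points of one color.
\end{corollary}
\begin{proof}
Let every $\psi_n$ be the given coloring. Both $y\uh v$ and $o_v(y)$ are the same for all points~$y$.
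\end{proof}

On short frames, we can also put colorings of pairs in a canonical form.

\begin{definition}[Configuration, shape]
A \emph{configuration} in $(T,S)$ is a tuple $c=(r,r',s,t)$, where $r,r'\in S$ and $s<t$ are leaves. Its \emph{marks} are $s$, $t$ and, if $r\neq r'$, the first position $l$ at which $r$ and $r'$ differ. The marks $s$ and $t$ carry the label ``leaf''. The mark $l$ carries the label $<$ or $>$, according to how $r(l)$ compares with $r'(l)$.

For $v\in T$, consider the marks lying in $T_v$ together with all their ancestors in $T_v$. The \emph{shape} $\sh_v(c)$ is the isomorphism type of this tree, with its numerical order and its labels. It is empty if $T_v$ contains no mark. We write $\sh(c)$ for the shape at the root.
\end{definition}

Shapes do not change when we pass to a subscaffold containing the configuration. A shape is specified by listing its marks in increasing order, and giving for each its label, its depth, and the depth of its last common ancestor with the previous mark. So in a frame of height less than $g$ there are at most $(1+3g^2)^3$ shapes.

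\begin{lemma}[$\rca$]\label{lem:shape}
Let $(T,S)$ be a scaffold of rank at least $1$ with $T$ short, and let $\chi$ be a $2$-coloring of its configurations. There is a thinning in which $\chi(c)$ is determined by $\sh(c)$.
\end{lemma}
\begin{proof}
We sweep, and secure the following when visiting $n$.
\begin{itemize}
\item[$(*)_n$] The color of $c=(r,r',s,t)$ is determined by $r\uh n$, $r'\uh n$, $\{s,t\}\cap[0,n)$ and the shapes $\sh_z(c)$ for $z$ open at $n$.
\end{itemize}
At the root, this is the conclusion. If $n$ is a leaf, then $\sh_n(c)$ tells whether $n\in\{s,t\}$. Hence $(*)_n$ holds for the largest node, where the data determine $c$, and it follows from $(*)_{n'}$ for any other leaf.

Let $n$ be internal. The \emph{context} $\kappa$ of $c$ consists of $\{s,t\}\cap[0,n)$ and the shapes $\sh_z(c)$ for $z\neq n$ open at $n$. Since $T$ is short, its height is at most $n<g$. So the numbers of shapes and of contexts are bounded in terms of $g$. By $(*)_{n'}$ we can write
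\[
\chi(c)=\varphi\big(r\uh(n+1),\,r'\uh(n+1),\,\kappa,\,(\sh_z(c))_{z\text{ a child of }n}\big),
\]
where at most three shapes in the last argument are nonempty. Extend $\varphi$ arbitrarily to all arguments of this form. Prune at $n$ to $L$ successors, where $L$ depends only on $g$ and is specified below.

For $j=1,2,3$, color each set of $j$ children by the table of values of $\varphi$ on the arguments whose nonempty shapes sit exactly at these children, taken in increasing order. The number of tables is bounded in terms of $g$ and $L$. By the finite Ramsey theorem, we can keep $g$ children which are homogeneous for the three colorings. Then $\varphi$ depends on its last argument only through the list $\lambda$ of the nonempty shapes, in order.

For $\alpha,\beta\in S\uh(n+1)$, let $\Phi(\alpha,\beta)$ be the function $(\kappa,\lambda)\mapsto\varphi(\alpha,\beta,\kappa,\lambda)$. List the successors of $\tau\in S\uh n$ by increasing last letter as $\tau[0],\dots,\tau[L-1]$. Color each pair $i<j<L$ by the table of values
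\[
\Phi(\tau[i],\tau'[j]),\qquad\Phi(\tau[j],\tau'[i]),\qquad\Phi(\tau[i],\tau[i])\qquad(\tau,\tau'\in S\uh n).
\]
The number of colors is bounded in terms of $g$, independently of $L$. So $L$ can be fixed in advance to guarantee a homogeneous set of size $g^2+1$. Remove its maximum and cut the rest into $g$ consecutive blocks of size $g$. Assign a different block to each $\tau\in S\uh n$, and keep the successors $\tau[i]$ with $i$ in that block.

Now $\chi(c)$ is determined by $r\uh n$, $r'\uh n$, $\kappa$, $\lambda$ and, when $r\uh n=r'\uh n$, by whether $r(n)$ is less than, equal to or greater than $r'(n)$. The last two items can be read off $\sh_n(c)$. This proves $(*)_n$.
\end{proof}

The next lemma is where the asymmetry of $\erp$ is exploited. A red set may have any order type, so a single red shape is enough to produce a large red set.

\begin{lemma}[$\rca$]\label{lem:clique}
Let $(T,S)$ be a scaffold of rank at least $2$ with root $v$. Suppose that $b=2$, or that $T$ is short and $b=v+2$. Color red or blue each pair of points of different lengths. Then either there is a red set of $b$ points of different lengths, or there is a subscaffold of rank at least $0$ in which every pair of points of different lengths is blue.
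\end{lemma}
\begin{proof}
The case $b=2$ is trivial, so let $T$ be short. Give each configuration $(r,r',s,t)$ the color of $\{r\uh s,r'\uh t\}$. By Corollary~\ref{cor:pigeon} and Lemma~\ref{lem:shape}, we can pass to a subscaffold of rank at least $0$ in which all leaves have the same depth and the color of a configuration is determined by its shape. At each internal node, there are more than $b$ children and more than $b$ successors.

If no configuration is red, we are done. Suppose that $c=(r,r',s,t)$ is red. If $r\uh s=r'\uh s$, we may replace $r$ by $r'$. So either $r=r'$, or they first differ at a position $l<s$. Let $z$ be the last common ancestor of $s$ and $t$, let $z_0<z_1<\cdots$ be its children, and let $z^*$ be the child with $s\in T_{z^*}$. It suffices to find leaves $s_0<\dots<s_{b-1}$ and words $r_0,\dots,r_{b-1}\in S$ such that $(r_i,r_j,s_i,s_j)$ has the shape of $c$ whenever $i<j$. The points $r_i\uh s_i$ then form a red set.

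Case I: $r=r'$. Let $r_i=r$, and let $s_i$ be any leaf of $T_{z_i}$.

Case II: $r\neq r'$ and $l\in T_{z^*}$. All leaves have the same depth and all internal nodes have at least two children. So each $T_{z_i}$ contains an internal node $l_i$ and a leaf $s_i$ which are placed in it as $l$ and $s$ are placed in $T_{z^*}$. Choose $r^*\in S$ whose letter at each $l_i$ is neither the least nor the greatest available one. Choose $r_i\in S$ which first differs from $r^*$ at $l_i$, in such a way that $r_i(l_i)$ compares with $r^*(l_i)$ as $r(l)$ does with $r'(l)$. For $i<j$, the word $r_j$ agrees with $r^*$ up to and including position $l_i$. Hence the shape is the required one.

Case III: $r\neq r'$ and $l\notin T_{z^*}$. Since $l<s$, either $l\leq z$, or $l$ lies in the subtree of a child of $z$ smaller than $z^*$. In the first case let $l^*=l$. In the second, let $l^*$ be a node of $T_{z_0}$ of the same depth as $l$. Let $s_i$ be any leaf of $T_{z_{i+1}}$. Choose $r_0,\dots,r_{b-1}\in S$ which agree below $l^*$, and whose letters at $l^*$ are strictly increasing if $r(l)<r'(l)$ and strictly decreasing otherwise. Again the shape is the required one.
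\end{proof}

\section{$\erp$ is conservative over $\bs2$}\label{sect:cons}

Theorems~\ref{thm:main} and~\ref{thm:degrees} will both follow from the next basis theorem.

\begin{theorem}\label{thm:basis}
Let $(M,\Wcal)\models\wkl^*$, let $Z,Z'\in\Wcal$, and let $f\in M[Z]$ be an instance of $\erp$. There is a set $G\in\Wcal$ such that $(G\oplus Z)'\in\Wcal$ and $M[G\oplus Z]$ contains a solution to $f$.
\end{theorem}

Fix $Z$ and $f$. Until the proof of Theorem~\ref{thm:basis}, we argue in $M[Z]$, which satisfies $\rca$ by (F1).

Enumerate the words in order of length, and identify each word with its index. The words of length at most $n$ are then the numbers below $w(n)$, and the index of a word is at least its length. Embed the lexicographic order of words into $\Qb$ by a computable map which is also increasing on codes, so that images of sets exist. Pulling $f$ back along this map, we regard it as a coloring of pairs of words.

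Let $K_t(G)$ be the set of $e<t$ such that the $e$th machine with oracle $G\oplus Z$ halts within $t$ steps, asking only about numbers below $t$. These sets increase with $t$, and their union is $(G\oplus Z)'$. Adding words of length at least $t$ to $G$ does not change $K_t(G)$.

We begin with the finite approximations to a blue solution. Below, $B$ is the blue set and $D$ records a perfect tree along which $B$ is spread.

\begin{definition}[Blue sequence]
Let $\vec y=(y_0<\dots<y_k)$. A \emph{blue witness} for $\vec y$ is a set $G=B\oplus D$ such that:
\begin{enumerate}[(B1)]
\item the empty word is in $D$, and the words of $B$ of length at most $y_k$ form a blue set;
\item for $j<k$, every $\tau\in D$ of length at most $y_j$ has two incomparable extensions in $D$ and an extension in $B$, all of length at most $y_{j+1}$;
\item for $j<k$ and $e<y_j$, if $e\in K_{y_k}(G)$ then $e\in K_{y_{j+1}}(G)$.
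\end{enumerate}
The sequence $\vec y$ is \emph{blue} if it has a blue witness.
\end{definition}

Only the words of length at most $y_k$ matter here, so being blue is a $\Delta^0_1$ property. A sequence with one term is blue. A witness for $\vec y$ is also a witness for each initial segment of $\vec y$.

\begin{lemma}[$\rca$]\label{lem:blue}
Let $(T,S)$ be a scaffold of rank at least $0$. Suppose that each point $\rho$ is assigned a word $h(\rho)$ which extends $\rho$ and whose length is smaller than every node greater than $|\rho|$. Suppose also that $\{h(\rho),h(\rho')\}$ is blue whenever $|\rho|\neq|\rho'|$. Then $T$ has a blue branch.
\end{lemma}
\begin{proof}
Let $D$ be the set of initial segments of members of $S$. We define $B$ as follows. For each internal node $v$, with children $v_0<v_1<\cdots$, list $S\uh v$ as $\tau_1,\dots,\tau_m$, where $m\leq w(v)$. For $1\leq i\leq m$, choose a point $\rho$ extending $\tau_i$ whose length is the least leaf of $T_{v_i}$, and put $h(\rho)$ into $B$. A leaf is the least leaf of $T_u$ for at most one node $u$ which is a child but not a first child. So no leaf is used twice, and $B$ is blue. Put $G=B\oplus D$.

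Let $y_0$ be the root. Suppose that $y_j=v$ is internal, and keep the notation above. Since $v$ has at least $2w(v)+2$ children, more than $v$ of them have index $i>m$. The intervals $[v_i,\max T_{v_i}]$ are pairwise disjoint, and $K_t(G)\cap[0,v)$ changes at most $v$ times as $t$ grows. So for some $i>m$ this set is constant for $t\in[v_i,\max T_{v_i}]$. Let $y_{j+1}=v_i$.

We eventually reach a leaf $y_k$. Condition (B3) holds because $y_k\in T_{y_{j+1}}$ for $j<k$. For (B2), every $\tau\in D$ of length at most $y_j$ extends to a word of $S\uh y_j$. That word has two successors, and it has an extension in $B$ of length less than $y_{j+1}$ because we chose $i>m$.
\end{proof}

In the absence of a blue branch, we obtain several large scaffolds with only red pairs between them.

\begin{lemma}[$\rca$]\label{lem:comb}
Let $(T,S)$ be a scaffold of rank at least $3$ with root $v$ and with no blue branch. Suppose that $b=2$, or that $T$ is short and $b=v+2$. Then there are nodes $u_0<\dots<u_{b-1}$ and scaffolds $A_0,\dots,A_{b-1}$ such that:
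\begin{enumerate}[\quad $(1)$]
\item the sequence of nodes from $v$ to $u_i$ is not blue, but its nonempty proper initial segments are;
\item $A_i$ has root $u_i$, its branches are branches of $T_{u_i}$, its points are points of $(T,S)$, and each of its internal nodes has lost at most two in rank;
\item for $i<j$, we have $\max T_{u_i}<u_j$, and every point of $A_i$ forms a red pair with every point of $A_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut each branch of $T$ at the first node at which it stops being blue, keeping that node as a leaf. After the tacit pruning, this gives a scaffold $(T^-,S^-)$. Its internal nodes keep their rank, and its leaves are exactly the nodes satisfying $(1)$. For each point $\rho$ of $(T^-,S^-)$, let $A_\rho$ be the scaffold formed by the frame $T_{|\rho|}$ and the members of $S$ which extend $\rho$, again tacitly pruned. Its points extend $\rho$. We make $f$ constant between the scaffolds $A_\rho$ in three steps.

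First, apply Corollary~\ref{cor:pigeon} to each $A_\rho$, coloring a point $y$ by the sequence $(f(x,y))_{|x|<|\rho|}$. Afterwards, for each word $x$ with $|x|<|\rho|$, the color $f(x,y)$ is the same for all points $y$ of $A_\rho$. Call it $\bar f(x,\rho)$.

Second, thin $(T^-,S^-)$ by Lemma~\ref{lem:end}, with $\psi_n(\rho)=(\bar f(x,\rho))_{|x|<n}$. We keep the name $(T^-,S^-)$ for the result, which has rank at least $2$.

Third, let $\rho$ be a point of $(T^-,S^-)$ whose length $u$ is not the last leaf, and let $n$ be the next node of $T^-$. The points of $A_\rho$ have length at most $\max T_u<n$. So for a point $\rho'$ of $(T^-,S^-)$ with $|\rho'|>u$, the restriction of $\bar f(\cdot,\rho')$ to the points of $A_\rho$ is determined by $\rho'\uh n$ and $o_n(\rho')$. As $u$ is a leaf, $\rho'\uh n$ is determined by $\rho'\uh u$, and $o_n(\rho')$ is a child of a node smaller than $u$. There are therefore at most $w(u)^2$ such restrictions, however many points $\rho'$ there are. By Corollary~\ref{cor:pigeon}, thin $A_\rho$ once more so that all of them are constant.

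Now, for $|\rho|<|\rho'|$, the coloring $f$ takes a single value $f^*(\rho,\rho')$ between the points of $A_\rho$ and those of $A_{\rho'}$. Apply Lemma~\ref{lem:clique} to $(T^-,S^-)$ and $f^*$. Suppose that it gives a subscaffold on which $f^*$ is blue. Then Lemma~\ref{lem:blue}, with $h(\rho)$ any point of $A_\rho$, gives a blue branch of $T^-$, which is impossible. So there are points $\rho_0,\dots,\rho_{b-1}$ of increasing lengths which form a red set for $f^*$. Put $u_i=|\rho_i|$ and $A_i=A_{\rho_i}$.
\end{proof}

We next describe the approximations to a red solution. They must make progress each time an attempt to build a blue set fails.

\begin{definition}[Phase, task]
The \emph{breakpoints} $z_0<z_1<\cdots$ of $\vec y=(y_0<\dots<y_k)$ are defined as follows. Let $z_0=y_0$. Let $z_{n+1}$ be the first term $y_j>z_n$, if there is one, such that the segment of $\vec y$ from $z_n$ to $y_j$ is not blue. If $z_{n+1}$ exists, we say that \emph{phase $n$ is completed}. Each phase receives \emph{tasks} according to one of two schedules.
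\begin{itemize}
\item In the \emph{serial schedule}, phase $2e$ has the single task ``grow'', and phase $2e+1$ has the single task ``settle $e$''.
\item In the \emph{block schedule}, phase $n$ has the task ``grow'' and the tasks ``settle $e$'' for all $e<z_n$.
\end{itemize}
\end{definition}

\begin{definition}[Red witness]
Fix a schedule. A set $R$ is a \emph{red witness} for $\vec y$ if its words of length at most $y_k$ form a red set and, for every completed phase $n$:
\begin{enumerate}[(R1)]
\item if the phase has the task ``grow'', then $R$ contains a word whose length is in $[z_n,z_{n+1})$;
\item if the phase has the task ``settle $e$'' and $e\in K_{y_k}(R)$, then $e\in K_{z_{n+1}}(R)$.
\end{enumerate}
\end{definition}

As before, only the words of length at most $y_k$ matter, having a red witness is a $\Delta^0_1$ property, and a witness for $\vec y$ is a witness for each initial segment.

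\begin{lemma}[$\rca$]\label{lem:red}
For the serial schedule, every full frame has a branch with a red witness. For the block schedule, every short full frame does.
\end{lemma}
\begin{proof}
We prove the following statement by $\Pi^0_1$ induction on the height of $T$.
\begin{quote}
Let $(T,S)$ be a scaffold with root $z\geq n$ in which each internal node $v$ has rank at least $2(v-n)+3$. For the block schedule, assume that $T$ is short. Let $F$ be a red set of words of length less than $z$, each of which forms a red pair with every point. Then there are a branch $\vec y$ and a set $E$ of points such that $F\cup E$ is red and is a red witness for $\vec y$, when the phases are numbered starting from $n$.
\end{quote}
This implies the lemma. Indeed, given a full frame $T$, let $S$ consist of all words of length $\max T+1$ which vanish outside the internal nodes. Each internal node $v$ then has rank $2v+3$, and we take $n=0$ and $F=\emptyset$.

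If $T$ has a blue branch, then no phase is completed along it, and $E=\emptyset$ works. This covers height $0$. Otherwise, let $b-1$ be the number of tasks of a phase with number $n$ starting at $z$, so that $b=2$ or $b=z+2$. Take $u_i$ and $A_i$, for $i<b$, from Lemma~\ref{lem:comb}. Since $u_i>z$, each $A_i$ has smaller height than $T$ and satisfies the hypotheses on the scaffold with $n+1$ in place of $n$.

We build red sets $F=F_0\subseteq F_1\subseteq\cdots$ such that $F_i\smallsetminus F$ consists of points of $A_0,\dots,A_{i-1}$. The words of $F_i$ then have length less than $u_i$ and form red pairs with all points of $A_i$. If ``grow'' is a task, step $0$ consists in adding one point of $A_0$ to $F$, which gives $F_1$. At any other step $i$, apply the induction hypothesis to $A_i$, $F_i$ and $n+1$. We get a branch $\vec y^{\,i}$ of $A_i$, with last node $t_i$, and a set $E_i$. Put $R_i=F_i\cup E_i$. If there is a task ``settle $e$'' with
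\[
e\in K_{t_i}(R_i)\smallsetminus K_{u_i}(R_i),
\]
then let $F_{i+1}=R_i$ and go on. Otherwise stop.

Words added after step $i$ have length greater than $t_i$. So a number $e$ which makes us go on at step $i$ belongs to $K_{u_j}(R_j)$ at all later steps $j$, and never makes us go on again. Thus each task uses up at most one step, and we stop at some step $i<b$.

Let $\vec y$ be the branch of $T$ which goes from $z$ to $u_i$ and then follows $\vec y^{\,i}$. By Lemma~\ref{lem:comb}(1), its breakpoints are $z$ followed by the breakpoints of $\vec y^{\,i}$. The set $R_i$ satisfies (R1) for the first phase because of step $0$, and (R2) for the first phase because we stopped. It satisfies both for the later phases by the induction hypothesis. Take $E=R_i\smallsetminus F$.
\end{proof}

Lemma~\ref{lem:red} gives no control over which branch has a witness. The next lemma transfers the conclusion to any sequence which grows fast enough.

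\begin{lemma}[$\rca$]\label{lem:reflection}
Let $P$ be a $\Delta^0_1$ property of finite increasing sequences. There is a total $\Delta^0_2$-definable function $\nu$, with $\nu(x)>x$, such that the following holds. If $(y_0,\dots,y_k)$ satisfies $P$ and $\nu(y_j)\leq y_{j+1}$ for all $j<k$, then there is a full frame with root $y_0$ all of whose branches satisfy $P$.
\end{lemma}
\begin{proof}
Say that a frame \emph{continues} a sequence $\sigma$ if it is full, its root exceeds all terms of $\sigma$, and $\sigma\conc\beta$ satisfies $P$ for each of its branches $\beta$. Let $\theta(\sigma,m,t)$ say that there are $m$ frames which continue $\sigma$ and lie in pairwise disjoint intervals below $t$. This is $\Delta^0_1$ and monotone in $t$. Let $\nu(x)$ be the least $t>x$ such that, for all $\sigma\subseteq[0,x]$ and all $m\leq a(x)$,
\[
\exists t'\,\theta(\sigma,m,t')\rightarrow\theta(\sigma,m,t).
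\]
Such a $t$ exists by strong $\Sigma^0_1$ bounding, and there is a least one by the $\Pi^0_1$ least number principle. Both follow from $\is1$. The graph of $\nu$ is defined by the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ formula.

We show by downward $\Sigma^0_1$ induction on $j\leq k$ that some frame with root $y_j$ continues $(y_0,\dots,y_{j-1})$. The case $j=0$ is the lemma. For $j=k$, take the frame with one node.

Let $j<k$ and $\sigma=(y_0,\dots,y_j)$, and suppose that $T^*$ has root $y_{j+1}$ and continues $\sigma$. We claim that $\theta(\sigma,m,\nu(y_j))$ holds for all $m\leq a(y_j)$. This is trivial for $m=0$. If it holds for some $m<a(y_j)$, then the $m$ frames lie below $y_{j+1}$. Adding $T^*$ to them shows that $\exists t'\,\theta(\sigma,m+1,t')$, and the definition of $\nu$ gives $\theta(\sigma,m+1,\nu(y_j))$. The claim follows by induction. Now make the roots of $a(y_j)$ such frames the children of $y_j$. The resulting frame continues $(y_0,\dots,y_{j-1})$.
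\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Note that the sets of $M[Z']$ belong to $\Wcal$. We first choose a schedule and an unbounded set $Y\in M[Z']$. If $M[Z']\models\is1$, we use the serial schedule and $Y=M$.

Otherwise, we use the block schedule. There is then a proper cut $I$, bounded by some $c$, which is defined in $M[Z']$ by a formula $\exists t\,\delta(i,t)$ with $\delta$ bounded. For $i\in I$, let $t_i$ be the least $t$ such that $\forall i'\leq i\ \exists t'\leq t\ \delta(i',t')$. It exists by $\bs1$. The set of the numbers $t_i$ has a bounded definition. It is unbounded, as otherwise $I$ would have a bounded definition too. Let $Y$ consist of the $t_i$ which are at least $c$. Every finite subset of $Y$ has at most $c\leq\min Y$ elements.

Let $P(y_0,\dots,y_k)$ say that the sequence has no red witness and, for the block schedule, that $k\leq y_0$. Take $\nu$ from Lemma~\ref{lem:reflection}. It belongs to $M[Z']$. Let $x_0=\min Y$, and let $x_{j+1}$ be the least element of $Y$ which is at least $\nu(x_j)$. Let $X$ be the set of last terms of finite sequences obeying this recursion. Then $X\in M[Z']$. Moreover $X$ is unbounded, since the longest such sequence below a given bound can always be extended.

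\emph{Every nonempty finite initial segment of $X$ has a red witness.} Otherwise such a segment satisfies $P$. Lemma~\ref{lem:reflection} then gives a full frame, which is short in the case of the block schedule, and none of whose branches has a red witness. This contradicts Lemma~\ref{lem:red}.

We shall use compactness in the following form. Suppose that $X^*\in M[Z']$ is unbounded and that all its nonempty finite initial segments have a witness of one fixed color. Consider the binary strings $\pi$ which, read as characteristic functions, are witnesses of that color for every initial segment $(y_0,\dots,y_k)$ of $X^*$ with $2w(y_k)\leq|\pi|$. They form a tree in $M[Z']$. It has strings of every length, because witnesses pass to initial segments. So it has a path $G\in\Wcal$, and $G$ is a witness for all these segments at once. There are now two cases.

Case I. There is some $x\in X$ such that all nonempty finite initial segments of $X^*=X\smallsetminus[0,x)$ are blue. Take a common blue witness $G=B\oplus D\in\Wcal$. Given $e$, let $y<y'$ be the first two elements of $X^*$ above $e$. By (B3), $e\in(G\oplus Z)'$ if and only if $e\in K_{y'}(G)$. Hence $(G\oplus Z)'\in\Wcal$, and $M[G\oplus Z]\models\rca$ by (F1).

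We work in that model. The set $B$ is blue, $D$ is nonempty, and each word of $D$ has two incomparable extensions in $D$ and an extension in $B$. By primitive recursion, choose $\tau_\alpha\in D$ for $\alpha\in\{0,1,2\}^{<\Nb}$ so that $\tau_{\alpha0},\tau_{\alpha1},\tau_{\alpha2}$ are pairwise incomparable extensions of $\tau_\alpha$, in lexicographic order. For $\alpha\in\{0,2\}^{<\Nb}$, choose $p_\alpha\in B$ extending $\tau_{\alpha1}$. Then $p_{\alpha0\beta}$, $p_\alpha$, $p_{\alpha2\gamma}$ are in lexicographic order for all $\beta$ and $\gamma$. So the words $p_\alpha$ form a blue set of order type $\eta$. This set exists because $|p_\alpha|>|\alpha|$.

Case II. There is no such $x$. Take a common red witness $G\in\Wcal$ for the initial segments of $X$. The breakpoints of these segments form a set in $M[Z']$. It has no largest element, since that element would put us in Case I. So it is unbounded. For the serial schedule, $\is1$ in $M[Z']$ shows moreover that phase $n$ is completed for every $n\in M$.

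For either schedule, then, there are completed phases with the task ``grow'' which start arbitrarily high. By (R1), $G$ is an infinite red set. Also, for each $e$, some completed phase $n$ has the task ``settle $e$'', and we can find one by a search in $M[Z']$. By (R2), $e\in(G\oplus Z)'$ if and only if $e\in K_{z_{n+1}}(G)$. Hence $(G\oplus Z)'\in\Wcal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be arithmetic, and suppose that $\rca+\Gamma$ does not prove $\forall X\varphi(X)$. There is then a countable model $M[Z_0]$ of $\rca+\Gamma+\neg\varphi(Z_0)$. Let $\Gamma^-$ be the scheme $\Gamma$ with its index lowered by one. By (F1) and (F2), there is a model $(M,\Wcal)$ of $\wkl^*+\Gamma^-$ which contains $Z_0'$.

Using Theorem~\ref{thm:basis} and (F3), build a sequence of sets $Z_{i+1}=G_i\oplus Z_i$, for $i\in\omega$, whose jumps all lie in $\Wcal$. As $M$ is countable, we can arrange that every instance of $\erp$ or of weak K\"onig's lemma in some $M[Z_i]$ has a solution in a later $M[Z_j]$. By (F1), each $M[Z_i]$ satisfies $\rca+\Gamma$. Their union is therefore a model of $\wkl+\erp+\Gamma+\neg\varphi(Z_0)$.

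The last assertion follows because $\erp$ implies $\rt^2_2$, which implies $\bs2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
If $P$ has PA degree over $\emptyset'$, there is an $\omega$-model of $\wkl$ which contains $\emptyset'$ and consists of $P$-computable sets. Apply Theorem~\ref{thm:basis} to it with $Z=\emptyset$. By the low basis theorem relative to $\emptyset'$, we can choose $P$ with $P'\leq_T\emptyset''$, and the solution is then low$_2$.

Conversely, by~\cite{CJS} there is a computable $2$-coloring of pairs such that the jump of every infinite homogeneous set has PA degree over $\emptyset'$. View it as an instance of $\erp$. Each of its solutions is an infinite homogeneous set.
\end{proof}

\section{Discussion and questions}

Frittaion and Patey compared $\erp$ with $\rt^2$, Ramsey's theorem for pairs and arbitrarily many colors, and proved that $\erp$ is not computably reducible to it. Theorem~\ref{thm:main} gives a separation in the other direction. It also determines the first-order part of the many-colored Erd\H{o}s-Rado theorem:
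\begin{itemize}
\item[$(\dagger)$] For every $k$, each coloring $f\colon[\Qb]^2\to k+1$ has a homogeneous set of type $\eta$ in color $k$, or an infinite homogeneous set in another color.
\end{itemize}

\begin{corollary}
$\wkl+\erp+\is2$ does not prove $\rt^2$. The theory $\rca+(\dagger)$ has the same $\Pi^1_1$ consequences as $\rca+\bs3$.
\end{corollary}
\begin{proof}
The first claim holds because $\rt^2$ implies $\bs3$~\cite{Hir}, which $\rca+\is2$ does not prove. For the second, $(\dagger)$ implies both $\erp$ and $\rt^2$, and it follows from them by merging the first $k$ colors. Both principles are $\Pi^1_1$-conservative over $\rca+\bs3$, by Theorem~\ref{thm:main} and by Slaman and Yokoyama~\cite{SY}. Finally, the union of two $\Pi^1_2$ theories which are $\Pi^1_1$-conservative extensions of the same $\Pi^1_2$ theory is again $\Pi^1_1$-conservative over it~\cite{Yok}.
\end{proof}

Our solutions come from compactness at the level of the jump. This controls their jumps, but does not prevent them from having PA degree. So the argument does not decide whether Liu's theorem~\cite{Liu}, that $\rt^2_2$ does not imply $\wkl$, extends to the rationals.

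\begin{question}
Does $\erp$ imply $\wkl$ over $\rca$?
\end{question}

The order of $\Qb$ entered the proof only through the fact that a set spread along a perfect tree of words contains a copy of $\Qb$. This is what allowed us to prune freely. For the Rado graph, one would also have to preserve the letters which code adjacency.

\begin{question}
Consider the statement that every red-blue coloring of the pairs of vertices of the Rado graph has an infinite red set or a blue induced copy of the Rado graph. Is it $\Pi^1_1$-conservative over $\rca+\bs2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDMP} P.-E. Angl\`es d'Auriac, P. A. Cholak, D. D. Dzhafarov, B. Monin and L. Patey. Milliken's tree theorem and its applications: a computability-theoretic perspective. \emph{Mem. Amer. Math. Soc.}, 293, 2024. arXiv:2007.09739.

\bibitem{Bel} D. Belanger. Conservation theorems for the cohesiveness principle. Preprint, 2022.

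\bibitem{CJS} P. A. Cholak, C. G. Jockusch and T. A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic}, 66:1--55, 2001.

\bibitem{CSY} C. T. Chong, T. A. Slaman and Y. Yang. The inductive strength of Ramsey's theorem for pairs. \emph{Adv. Math.}, 308:121--141, 2017.

\bibitem{DP} D. D. Dzhafarov and L. Patey. Coloring trees in reverse mathematics. \emph{Adv. Math.}, 318:497--514, 2017.

\bibitem{ER} P. Erd\H{o}s and R. Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc. (3)}, 2:417--439, 1952.

\bibitem{FKWY} M. Fiori-Carones, L. A. Ko{\l}odziejczyk, T. L. Wong and K. Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

\bibitem{FP} E. Frittaion and L. Patey. Coloring the rationals in reverse mathematics. arXiv:1508.00752, 2015.

\bibitem{Haj} P. H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, pages 185--196. Oxford University Press, 1993.

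\bibitem{HP} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Hir} J. L. Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{Hwa} Hwang. Work on the $\Pi^1_1$-conservation of $\rt^2_2$ over $\rca+\bs2$, 2026. Cited after \cite[Section 1.1]{Pat}.

\bibitem{KS} J. Ketonen and R. Solovay. Rapidly growing Ramsey functions. \emph{Ann. of Math. (2)}, 113:267--314, 1981.

\bibitem{LP1} Q. Le Hou\'erou and L. Patey. $\Pi^0_4$ conservation of the Ordered Variable Word theorem. arXiv:2404.18749, 2024.

\bibitem{LP2} Q. Le Hou\'erou and L. Patey. The reverse mathematics of bounded Ramsey's theorem for pairs. arXiv:2509.03688, 2025.

\bibitem{LP3} Q. Le Hou\'erou and L. Patey. $\Pi^0_4$ conservation of a Carlson-Simpson lemma for 1-variable words. arXiv:2607.28116, 2026.

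\bibitem{LPY} Q. Le Hou\'erou, L. Patey and K. Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. \emph{J. Lond. Math. Soc. (2)}, 113:e70419, 2026.

\bibitem{Liu} J. Liu. $\rt^2_2$ does not imply $\wkl$. \emph{J. Symbolic Logic}, 77:609--620, 2012.

\bibitem{Pat} L. Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643, 2026.

\bibitem{PY} L. Patey and K. Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.}, 330:1034--1070, 2018.

\bibitem{Sim} S. G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

\bibitem{SS} S. G. Simpson and R. L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic}, 31:289--306, 1986.

\bibitem{SY} T. A. Slaman and K. Yokoyama. The strength of Ramsey's theorem for pairs and arbitrarily many colors. \emph{J. Symbolic Logic}, 83:1610--1617, 2018.

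\bibitem{Yok} K. Yokoyama. On $\Pi^1_1$ conservativity for $\Pi^1_2$ theories in second order arithmetic. In \emph{Proceedings of the 10th Asian Logic Conference}, pages 375--386. World Scientific, 2010.

\end{thebibliography}

\end{document}
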